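\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\DOM}{\sf DOM}
\DeclareMathOperator{\SHA}{\sf SHA}
\DeclareMathOperator{\SUN}{\sf SUN}
\DeclareMathOperator{\ch}{\sf CH}
\DeclareMathOperator{\zfc}{\sf ZFC}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\s}{\subseteq}
\newcommand{\rs}{\restriction}
\newcommand{\PP}{\mathbb P}

\subjclass[2010]{Primary 03E02; Secondary 03E35, 03E55}
\title[Beyond the Erd\H os--Rado bound]{Positive Ramsey relations beyond\\ the Erd\H os--Rado bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

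\begin{document}
\begin{abstract}
Erd\H os and Rado proved that $\omega_2\rightarrow(\omega_2,\omega+1)^2$, and that the Continuum Hypothesis implies $\omega_2\rightarrow(\omega_2,\omega_1+1)^2$. It is shown here, relative to a supercompact cardinal, that both relations can consistently be improved. In one model, $\omega_2\rightarrow(\omega_2,\omega_1+n)^2$ holds for every finite $n$, and the same can be arranged at the successor of any prescribed regular uncountable cardinal. In another, $2^{\aleph_0}=\aleph_2$ and $\omega_2\rightarrow(\omega_2,\alpha)^2$ holds for every countable $\alpha$. This addresses a problem of Raghavan and Todor\v cevi\'c and answers a question of Uhrik.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Unbalanced Ramsey relations}
For a cardinal $\kappa$ and an ordinal $\alpha$, the relation $\kappa\rightarrow(\kappa,\alpha)^2$ says that each coloring $c:[\kappa]^2\rightarrow2$ has a $0$-homogeneous set of size $\kappa$ or a $1$-homogeneous set of order type $\alpha$. At a successor cardinal, Sierpi\'nski's coloring excludes $\alpha=\kappa$, and the problem is to find how large $\alpha$ can be. The Dushnik--Miller theorem \cite{DM} allows $\alpha=\omega$. Erd\H os and Rado \cite{ER} proved that
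$$\lambda^+\rightarrow(\lambda^+,\nu+1)^2,\quad\text{where }\nu\text{ is the least cardinal with }\lambda^\nu>\lambda.$$
In particular, $\lambda^{<\lambda}=\lambda$ implies $\lambda^+\rightarrow(\lambda^+,\lambda+1)^2$.

One more point cannot be added in $\zfc$. Hajnal \cite{Haj} showed that $\lambda^+\nrightarrow(\lambda^+,\lambda+2)^2$ for every regular $\lambda$ with $2^\lambda=\lambda^+$. Raghavan and Todor\v cevi\'c \cite{RT} derived $\lambda^+\nrightarrow(\lambda^+,\nu+2)^2$ from a $\lambda^+$-Souslin tree. For $\lambda=\omega$ some such hypothesis is needed, since Todor\v cevi\'c \cite{Tod83} proved it consistent that $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all countable $\alpha$. Question~6 of \cite{RT} asks under which circumstances $\lambda^+\rightarrow(\lambda^+,\nu+2)^2$ holds. We know of no earlier model in which it holds for an uncountable $\lambda$.

\subsection{The second uncountable cardinal}
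At $\omega_2$ the problem has two cases. If $\ch$ holds, the relation in question is $\omega_2\rightarrow(\omega_2,\omega_1+2)^2$. Here Baumgartner, Hajnal and Todor\v cevi\'c \cite{BHT} proved $\omega_2\rightarrow(\omega_1+n)^2_k$ for finite $n$ and $k$. Foreman and Hajnal \cite{FH} used an $\aleph_1$-dense ideal to get $\omega_2\rightarrow(\alpha,\omega_1^2+1)^2$ for all $\alpha<\omega_2$. Neither theorem produces a homogeneous set of size $\aleph_2$.

If $\ch$ fails, the relation in question is $\omega_2\rightarrow(\omega_2,\omega+2)^2$. Laver \cite{Lav} refuted it from Martin's Axiom and $2^{\aleph_0}=\aleph_2$. The relations $2^{\aleph_0}\rightarrow(2^{\aleph_0},\alpha)^2$ for countable $\alpha$ are known to be consistent with a weakly inaccessible continuum \cite{Tod86,RT}. Uhrik obtained bipartite versions at $\omega_2$ in Cohen extensions, and asked whether $\omega_2\rightarrow(\omega_2,\omega+2)^2$ is consistent with $\neg\ch$ \cite[Question~4.1]{Uhr}.

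Kojman, Rinot and Stepr\=ans \cite{KRS} stress how few of the positive Ramsey phenomena of $\aleph_1$ survive at higher successor cardinals. They recover homogeneous sets of full size at such cardinals by weakening homogeneity to homogeneity over a partition. We show that for unbalanced relations, progress is possible with the classical notion of homogeneity.

\subsection{The results}
Both cases have a positive answer.

\begin{thma}
Suppose that $\lambda$ is a regular uncountable cardinal, $\kappa>\lambda$ is $\kappa^+$-supercompact, and $2^\kappa=\kappa^+$. Then some $\lambda$-directed-closed $\kappa^+$-cc notion of forcing forces that $\kappa=\lambda^+$, $\lambda^{<\lambda}=\lambda$, and
$$\lambda^+\rightarrow(\lambda^+,\lambda+n)^2\quad\text{for all }n<\omega.$$
\end{thma}

In particular, $\omega_2\rightarrow(\omega_2,\omega_1+2)^2$ is consistent relative to a supercompact cardinal.

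\begin{thmb}
After adding $\aleph_2$ Cohen reals to the model of Theorem~A for $\lambda=\aleph_1$, we have $2^{\aleph_0}=\aleph_2$ and
$$\omega_2\rightarrow(\omega_2,\alpha)^2\quad\text{for all }\alpha<\omega_1.$$
\end{thmb}

The proofs pass through three combinatorial principles, stated in Section~\ref{prel}. The first is the higher analog of the dichotomy that Todor\v cevi\'c used at $\omega_1$ \cite{Tod83}. His dichotomy produces finite sets, from which an ultrafilter selects single points. At $\omega_2$ these sets are infinite, and there is no countably complete ultrafilter to do the selecting. The other two principles take its place. Section~\ref{relations} derives the Ramsey relations from the principles, and Sections \ref{forcing}--\ref{extension} construct a model of all three. The heart of the construction is an amalgamation lemma (Lemma~\ref{main}). It preserves $\kappa$, and it also gives the quotient forcing of a generic elementary embedding a weak form of closure (Lemma~\ref{fusion}).

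Several older ideas are used. Iterating over the collapse of a large cardinal and arguing by reflection goes back to Laver and Shelah \cite{LS}. Separating the points of a condition by models or by a fast club comes from Todor\v cevi\'c \cite{Tod83} and Abraham, Rubin and Shelah \cite{ARS}. Side conditions that act at many stages at once are in the spirit of Asper\'o and Mota \cite{AM}. Finding a countable homogeneous set in a forcing extension and returning by absoluteness is the method of Baumgartner and Hajnal \cite{BH}.

We do not settle whether $\omega_2\rightarrow(\omega_2,\omega_1+\omega)^2$ is consistent, nor the exact consistency strength of the two theorems.

\section{Preliminaries}\label{prel}
Throughout, $\lambda$ is a regular uncountable cardinal. A subset of $\lambda^+$ is \emph{large} iff it has size $\lambda^+$. A \emph{coloring} takes values in $2$. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$. The poset of finite partial functions from $I$ to $2$ is $\Fn(I)$. Stronger conditions are smaller.

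Given a coloring $c$, we say that $b$ \emph{covers} $a$ iff $a<b$ and for every $\alpha\in a$ there is $\beta\in b$ with $c(\alpha,\beta)=1$. A set $A\s\lambda^+$ is \emph{dominated} iff for every $\delta<\lambda^+$, some $b\in[\lambda^+\setminus\delta]^{<\lambda}$ covers $A\cap\delta$.

\begin{defn}[Domination]
$\DOM(\lambda)$ asserts that every coloring of $[\lambda^+]^2$ has a large set which is either $0$-homogeneous or dominated.
\end{defn}

\begin{defn}[Shattering]
$\SHA(\lambda)$ asserts that for every $\mu<\lambda$ and all functions $f_\delta:\delta\rightarrow\mu$ ($\delta<\lambda^+$), there are a large $X$ and a set $K\s\mu$ as follows. For all $\gamma<\lambda^+$, $a\in[X\cap\gamma]^{<\lambda}$ and $h:a\rightarrow K$, there is $\delta\ge\gamma$ such that
$$h\s f_\delta\quad\text{and}\quad f_\delta[X\cap\gamma]\s K.$$
\end{defn}

\begin{defn}[Sunflowers]
$\SUN(\lambda)$ asserts that for every $\mu<\lambda$ and all functions $f_\delta:\delta\rightarrow\mu$ and $w_\delta:\delta\rightarrow[\lambda^+]^{<\omega}$ ($\delta<\lambda^+$), there are a large $X$ and finite sets $v_\alpha\s\lambda^+$ ($\alpha\in X$) as follows. For all $a\in[X]^{<\lambda}$ and $u\in[\lambda^+]^{<\lambda}$, there are cofinally many $\delta<\lambda^+$ such that:
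\begin{itemize}
\item $f_\delta\rs a$ is constant;
\item $w_\delta(\alpha)\cap u=v_\alpha\cap u$ for all $\alpha\in a$;
\item $\langle w_\delta(\alpha)\mid\alpha\in a\rangle$ is a $\Delta$-system.
\end{itemize}
\end{defn}

Each principle relativizes to any large $Y$ through the increasing enumeration of $Y$. For $\DOM(\lambda)$, the resulting set and the covering sets are then subsets of $Y$. For the other two, the functions need only be defined on $Y\cap\delta$, and $X\s Y$.

\section{Ramsey relations from the three principles}\label{relations}

The next result and Theorem~\ref{model} together give Theorem~A.

\begin{thm}\label{thmA}
Suppose $\lambda^{<\lambda}=\lambda$, and that $\DOM(\lambda)$ and $\SHA(\lambda)$ hold. Then $\lambda^+\rightarrow(\lambda^+,\lambda+n)^2$ for all $n<\omega$.
\end{thm}
\begin{proof}
Let $c$ be a coloring with no large $0$-homogeneous set. Call $L\s\lambda^+$ \emph{$n$-rich} iff in every partition of $L$ into fewer than $\lambda$ pieces, some piece has a $1$-homogeneous subset of type $\lambda+n$. We prove by induction on $n$ that every large $Y$ has a bounded $n$-rich subset. For $n=0$, take a $1$-homogeneous subset of $Y$ of type $\lambda$, which exists by the Erd\H os--Rado theorem.

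Assume the assertion for $n$, and suppose that $Y$ is a counterexample for $n+1$. Then for every $\delta<\lambda^+$ there is $f_\delta:Y\cap\delta\rightarrow\mu_\delta$, with $\mu_\delta<\lambda$, no fiber of which has a $1$-homogeneous subset of type $\lambda+n+1$. One value $\mu$ occurs as $\mu_\delta$ cofinally often, so by taking restrictions we may assume that $\mu_\delta=\mu$ for all $\delta$. Let $X\s Y$ and $K\s\mu$ be given by $\SHA(\lambda)$.

Apply $\DOM(\lambda)$ inside $X$ to get a large dominated $A\s X$, and fix a bounded $n$-rich $L\s A$. Choose pairwise disjoint sets $b_i\in[X]^{<\lambda}$ ($i\in K$), each covering $L$. By the choice of $X$ and $K$, there is $\delta$ such that
$$f_\delta[L]\s K\quad\text{and}\quad f_\delta[b_i]=\{i\}\text{ for all }i\in K.$$
For $\alpha\in L$, pick $\beta(\alpha)\in b_{f_\delta(\alpha)}$ with $c(\alpha,\beta(\alpha))=1$. This map takes fewer than $\lambda$ values, so it has a constant value $\beta$ on some $1$-homogeneous $L'\s L$ of type $\lambda+n$. Then $L'\cup\{\beta\}$ is $1$-homogeneous of type $\lambda+n+1$, and $f_\delta$ is constant on it. This is a contradiction.
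\end{proof}

For the rest of this section, $\lambda=\omega_1$ and $V$ satisfies $\ch$, $\DOM(\omega_1)$ and $\SUN(\omega_1)$. A \emph{Cohen extension} is a generic extension of $V$ by $\Fn(\omega_2)$. A coloring of $[\omega_2]^2$ is \emph{nontrivial} in a model iff it has no large $0$-homogeneous set there. Let $P(\rho)$ assert that in every Cohen extension, every nontrivial coloring has a $1$-homogeneous set of type $\rho$. Such a set can then be found inside any large set.

We use two simple facts. First, for any $\omega_2$-sequence of conditions in a ccc poset, some condition forces that $\aleph_2$ many of its terms are in the generic filter. Second, if $L$ has limit order type and $L'\s L$ has infinite intersection with each of the consecutive $\omega$-blocks of $L$, then $L'$ has the same order type as $L$.

\begin{lemma}\label{cohen}
Suppose that $\rho$ is a countably infinite limit ordinal, $P(\rho)$ holds, and $c$ is nontrivial in a Cohen extension $V[g]$. Then some extension of $V[g]$ by a poset of size at most $\aleph_2$ is a Cohen extension of $V$ in which:
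\begin{enumerate}
\item $c$ is still nontrivial;
\item there are a $1$-homogeneous $L$ of type $\rho$ and a large $B>L$ with $c[L\times B]=\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every cone of $\Fn(\omega_2)$ is isomorphic to $\Fn(\omega_2)$. So it suffices to assume that the empty condition forces $\dot c$ to be nontrivial, and to find one condition forcing the conclusion.

In $V$, give $(\alpha,\beta)$ the color $1$ iff some condition forces $\dot c(\alpha,\beta)=1$. This coloring is nontrivial, so it has a large dominated set $A$. Thus for each $\delta<\omega_2$ there are ordinals $\beta_{\delta,n}\ge\delta$ ($n<\omega$), a function $f_\delta:A\cap\delta\rightarrow\omega$, and conditions $r_{\delta,\alpha}$ ($\alpha\in A\cap\delta$) with
$$r_{\delta,\alpha}\Vdash\dot c(\alpha,\beta_{\delta,f_\delta(\alpha)})=1.$$
Put $w_\delta(\alpha):=r_{\delta,\alpha}\cup(\dom(r_{\delta,\alpha})\times\{2\})$. Identifying $\omega_2\times3$ with $\omega_2$, obtain $X\s A$ and $\langle v_\alpha\mid\alpha\in X\rangle$ from $\SUN(\omega_1)$. Each $v_\alpha$ is a subset of some $w_\delta(\alpha)$, so $p_\alpha:=v_\alpha\cap(\omega_2\times2)$ is a condition.

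Fix $p^*$ forcing that $\{\alpha\in X\mid p_\alpha\s\dot g\}$ is large. By $P(\rho)$, it forces this set to have a $1$-homogeneous subset $\dot L_0$ of type $\rho$. Fix countable $a\s X$ and $u\s\omega_2$ such that $p^*\in\Fn(u)$ and $\dot L_0$ may be taken to be an $\Fn(u)$-name for a subset of $a$. Applying the choice of $X$ to $a$ and $u\times3$, we get a large $S>a$ such that, for each $\delta\in S$:
\begin{itemize}
\item $\beta_{\delta,f_\delta(\alpha)}$ has the same value $\beta_\delta$ for all $\alpha\in a$;
\item $r_{\delta,\alpha}\rs u\s p_\alpha$ for all $\alpha\in a$;
\item $r_{\delta,\alpha}=q_\delta\cup e_{\delta,\alpha}$, where $q_\delta$ and the $e_{\delta,\alpha}$ ($\alpha\in a$) have pairwise disjoint domains.
\end{itemize}
Let $d_\delta:=\bigcup_{\alpha\in a}\dom(r_{\delta,\alpha})$. By $\ch$, we may shrink $S$ and find a countable $u'\supseteq u$ such that the sets $d_\delta\setminus u'$ are pairwise disjoint, and such that $q:=q_\delta\rs(u'\setminus u)$ and $e_\alpha:=e_{\delta,\alpha}\rs(u'\setminus u)$ do not depend on $\delta\in S$. We show that $p^*\cup q$ forces the conclusion.

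Let $g_0:u'\rightarrow2$ be generic and extend $p^*\cup q$. By genericity over $V[g_0\rs u]$, the set $L_1:=\{\alpha\in L_0\mid e_\alpha\s g_0\}$ has type $\rho$. Also, $r_{\delta,\alpha}\rs u'\s g_0$ for all $\alpha\in L_1$ and $\delta\in S$. Work in $V[g_0]$, let $I:=\omega_2\setminus u'$, and replace $q_\delta$, $e_{\delta,\alpha}$ and $d_\delta$ by their restrictions to $I$. Now $\Fn(I)$ forces that $\dot c$ is nontrivial and $L_1$ is $1$-homogeneous, and $q_\delta\cup e_{\delta,\alpha}$ forces $\dot c(\alpha,\beta_\delta)=1$ for all $\alpha\in L_1$ and $\delta\in S$.

Let $\mathbb T:=\Fn(L_1)\times\Fn(S)\times\Fn(I)$, with generic functions $h,z,g'$. Define $g_1:I\rightarrow2$ by overwriting $g'$ with the function
$$o(h,z):=\bigcup\{q_\delta\mid z(\delta)=1\}\cup\bigcup\{e_{\delta,\alpha}\mid h(\alpha)=z(\delta)=1\}.$$
For $\tau=(h_0,z_0,p)\in\mathbb T$, let $\pi(\tau)\in\Fn(I)$ be the union of $o(h_0,z_0)$ with the part of $p$ outside $\dom(o(h_0,z_0))$.

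\begin{claim}\label{project}
If $\tau\in\mathbb T$ and $p'\le\pi(\tau)$, then some extension of $\tau$ forces $p'\s\dot g_1$.
\end{claim}
\begin{proof}
Write $\tau=(h_0,z_0,p)$. The set $\dom(p')$ meets $d_\delta$ for finitely many $\delta$, and meets $\dom(e_{\delta,\alpha})$ for finitely many $(\delta,\alpha)$. Extend $z_0$ and $h_0$ by the value $0$ at those of these $\delta$ and $\alpha$ where they are undefined. Extend $p$ by $p'\rs(\dom(p')\setminus\dom(p))$. The resulting condition forces that the coordinates of $p'$ which get overwritten are exactly those of $o(h_0,z_0)$, and hence that $p'\s\dot g_1$.
\end{proof}

By the claim, $\dot g_1$ is forced to be $\Fn(I)$-generic, and every condition of $\Fn(I)$ can be forced into it. Hence every $\Fn(I)$-generic function is the value of $\dot g_1$ after forcing with the corresponding quotient of $\mathbb T$. The model $V[g_0][h,z,g']$ is a Cohen extension of $V$. Interpret $\dot c$ there by $g_1$. Then $L:=h^{-1}\{1\}$ and $B:=\{\beta_\delta\mid z(\delta)=1\}$ witness Clause~(2).

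Suppose that some condition of $\mathbb T$ forces $\dot J$ to be large and $0$-homogeneous. Pick extensions $\tau_i$ of it and distinct $\gamma_i$ with $\tau_i\Vdash\gamma_i\in\dot J$, for $i<\omega_2$. We may assume that the $\tau_i$ are pairwise compatible and have the same first coordinate. Then $\pi(\tau_i\cup\tau_l)\s\pi(\tau_i)\cup\pi(\tau_l)$. Some condition of $\Fn(I)$ forces that $\{\gamma_i\mid\pi(\tau_i)\s\dot g\}$ is large, and so not $0$-homogeneous. Thus there are $\gamma_i<\gamma_l$ and $p'\le\pi(\tau_i),\pi(\tau_l)$ with $p'\Vdash\dot c(\gamma_i,\gamma_l)=1$. Claim~\ref{project}, applied to $\tau_i\cup\tau_l$, gives a contradiction. This proves Clause~(1).
\end{proof}

Since $2^{\aleph_0}=\aleph_2$ in every Cohen extension, the next result and Theorem~\ref{model} give Theorem~B.

\begin{thm}
In every Cohen extension, $\omega_2\rightarrow(\omega_2,\alpha)^2$ for all $\alpha<\omega_1$.
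\end{thm}
\begin{proof}
We prove $P(\rho)$ by induction on infinite limit ordinals $\rho<\omega_1$. The Dushnik--Miller theorem gives $P(\omega)$. For $\rho>\omega$, fix infinite limit ordinals $\rho_n<\rho$ with $\sum_{n<\omega}\rho_n\ge\rho$. Let $c$ be nontrivial in a Cohen extension $V[g]$.

Work in an extension of $V[g]$ in which $(2^{\aleph_2})^V$ is countable, so that all the required generic filters exist. Put $B_0:=\omega_2$. Applying Lemma~\ref{cohen} repeatedly, obtain an increasing chain of Cohen extensions and sets $L_n,B_{n+1}\s B_n$ such that:
\begin{itemize}
\item $B_n$ is large in the $n$th model, and has no large $0$-homogeneous subset there;
\item $L_n$ is $1$-homogeneous of type $\rho_n$;
\item $L_n<B_{n+1}$ and $c[L_n\times B_{n+1}]=\{1\}$.
\end{itemize}
Then $\bigcup_nL_n$ is $1$-homogeneous of type at least $\rho$.

Fix an enumeration $\langle\eta_k\mid k<\omega\rangle$ of $\rho$ in $V$. Consider the tree of order-preserving maps from the sets $\{\eta_k\mid k<m\}$ onto $1$-homogeneous sets. It belongs to $V[g]$ and has an infinite branch in an outer model. So it has one in $V[g]$.
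\end{proof}

\section{The forcing}\label{forcing}
From now on, $\lambda$ and $\kappa$ are as in Theorem~A. We shall prove the following.

\begin{thm}\label{model}
Some $\lambda$-directed-closed $\kappa^+$-cc notion of forcing forces $\kappa=\lambda^+$, $\lambda^{<\lambda}=\lambda$, $\DOM(\lambda)$, $\SHA(\lambda)$ and $\SUN(\lambda)$.
\end{thm}

Conditions will approximate homogeneous sets and make promises that later points lie in given clubs. The promises must restrict well to smaller ordinals, so we first describe a way of coding clubs.

A \emph{circuit on $\delta$} is a well-founded binary relation $x$ on the ordinal $\delta$. For $Z\s\delta$, let $T_\delta(x,Z)$ be the unique $T\s\delta$ such that, for all $\nu<\delta$,
$$\nu\in T\iff\nu\notin Z\text{ and no $x$-predecessor of $\nu$ is in }T.$$
Write $x\rs\gamma:=x\cap(\gamma\times\gamma)$, and let $C_\delta(x,Z)$ be the set of nonzero limit ordinals $\gamma<\delta$ such that
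$$T_\gamma(x\rs\gamma,Z\cap\gamma)=T_\delta(x,Z)\cap\gamma.$$
These definitions are absolute. The subscript is omitted when it is clear.

\begin{prop}\label{circuits}
\begin{enumerate}
\item If $\delta$ is regular and uncountable, then $C_\delta(x,Z)$ contains a club in $\delta$.
\item If $\gamma\in C_\delta(x,Z)$, then $C_\delta(x,Z)\cap\gamma=C_\gamma(x\rs\gamma,Z\cap\gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), send each $\nu$ which has a predecessor in $T_\delta(x,Z)$ to the least such predecessor. By induction along $x$, every nonzero limit ordinal closed under this map is in $C_\delta(x,Z)$. Clause~(2) is immediate.
\end{proof}

Fix pairwise distinct sets $Y_\xi\s\kappa$ for $\xi<\kappa^+$. By recursion we define posets $\PP_\theta$ for $\theta\le\kappa^+$. For $\theta<\kappa^+$ we also define nice $\PP_\theta$-names $\dot c_\theta$, for a coloring of $[\kappa]^2$, and $\dot Z_\theta$, for a subset of $\kappa$.

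\begin{defn}\label{poset}
$\PP_\theta$ consists of all triples $p=(g_p,F_p,\Phi_p)$ satisfying the following.
\begin{enumerate}
\item $g_p$ is a partial function on $\kappa\times\lambda$ of size $<\lambda$, and $g_p(\alpha,i)\s\alpha$ whenever it is defined.
\item $F_p\in[\theta\times\kappa]^{<\lambda}$. If $(\xi,\alpha)\in F_p$, then $\cf(\alpha)\ge\lambda$ and $g_p(\alpha,0)=Y_\xi\cap\alpha$.
\item $\Phi_p$ is a set of triples $(\xi,\gamma,x)$, where $\xi<\theta$, $\lambda\le\gamma<\kappa$, and $x$ is a circuit on $\kappa$. Fewer than $\lambda$ ordinals $\gamma$ occur, each in at most $2^{|\gamma|}$ triples.
\end{enumerate}
The members of $F_p$ and $\Phi_p$ are \emph{points} and \emph{promises}, and their first coordinate is their \emph{level}. Put $F_p(\xi):=\{\alpha\mid(\xi,\alpha)\in F_p\}$ and
$$M_p(\xi):=F_p(\xi)\cup\{\gamma\mid\exists x\,(\xi,\gamma,x)\in\Phi_p\}.$$
Let $p\rs\xi$ consist of $g_p$ and the points and promises of level $<\xi$. We further require:
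\begin{enumerate}\setcounter{enumi}{3}
\item For every $\xi<\theta$, $p\rs\xi$ is in $\PP_\xi$ and forces that:
\begin{enumerate}
\item $F_p(\xi)$ is $0$-homogeneous for $\dot c_\xi$;
\item $M_p(\xi)\setminus(\gamma+1)\s C(x,\dot Z_\xi)$ whenever $(\xi,\gamma,x)\in\Phi_p$.
\end{enumerate}
\end{enumerate}
Inclusions and unions of triples are taken coordinatewise, and $q\le p$ iff $q\supseteq p$.
\end{defn}

For a generic $G\s\PP_\theta$ and $\xi<\theta$, let $G_\xi:=G\cap\PP_\xi$. Let $g$, $F_\xi$ and $M_\xi$ be the unions of the $g_p$, $F_p(\xi)$ and $M_p(\xi)$ over $p\in G$. The \emph{$\theta$-atoms} are the statements
$$g(\alpha,i)=y,\qquad\alpha\in F_\xi,\qquad\alpha\in M_\xi,$$
for $\alpha<\kappa$, $i<\lambda$, $y\s\alpha$ in $V$, and $\xi<\theta$. For $\theta<\kappa^+$ there are $\kappa$ many. Fix an injection $e_\theta$ from the $\theta$-atoms into $\{3\cdot\nu\mid\nu<\kappa\}$, and let $\dot Z_\theta$ name the image of the set of true $\theta$-atoms.

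\begin{prop}\label{basic}
For every $\theta\le\kappa^+$:
\begin{enumerate}
\item The union of a directed set of fewer than $\lambda$ conditions is a condition.
\item If $p\in\PP_\theta$ and $s\le p\rs\xi$ in $\PP_\xi$, then $s\cup p\in\PP_\theta$. So $\PP_\xi$ is a complete subposet of $\PP_\theta$.
\item $\PP_\theta$ has the $\kappa^+$-cc and size at most $\kappa^+$.
\item $\PP_\theta$ collapses all cardinals in $(\lambda,\kappa)$ and forces $\lambda^{<\lambda}=\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Each instance of Definition~\ref{poset}(4) involves just two points or promises. Clauses (1) and (2) follow by induction on levels.

For (3), conditions have size $<\kappa$. By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two, $p$ and $q$, such that $g_p=g_q$, and $F_p(\xi)=F_q(\xi)$ and $M_p(\xi)=M_q(\xi)$ at every level $\xi$ used by both. Then $p\cup q$ is a condition. The bound on the size follows from $2^\kappa=\kappa^+$.

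For (4), $g(\alpha,\cdot)$ maps $\lambda$ onto $\mathcal P(\alpha)^V$, and no sequences of length $<\lambda$ are added.
\end{proof}

It remains to choose the colorings. We use the word ``dominated'' with $\kappa$ in the role of $\lambda^+$. By Clause~(3), a standard bookkeeping assigns to each $\xi<\kappa^+$ a nice $\PP_\xi$-name $\dot d_\xi$ for a coloring of $[\kappa]^2$, so that every such name appearing in the iteration is listed cofinally often. Let $\dot c_\xi$ name $\dot d_\xi$ if $\dot d_\xi$ has no unbounded dominated set in $V[G_\xi]$, and the constant coloring $0$ otherwise. In either case, \emph{$\dot c_\xi$ is forced to have no unbounded dominated set}.

\begin{lemma}\label{rich}
Suppose that $\theta<\kappa^+$ and $\dot C$ is a $\PP_\theta$-name for a club in $\kappa$. Then there is a circuit $x\in V$ such that $\Vdash C(x,\dot Z_\theta)\s\dot C$.
\end{lemma}
\begin{proof}
Call a statement \emph{simple} iff it is built in $V$ from $\theta$-atoms by negations and disjunctions of length at most $\kappa$.

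\begin{claim}
Every statement of the forcing language of $\PP_\theta$ is forced to be equivalent to a simple one.
\end{claim}
\begin{proof}
We use induction on $\theta$. By the $\kappa^+$-cc, it suffices to treat the statements ``$p\in G$''. Let $\psi_p$ assert that $g_p\s g$, that $F_p(\xi)\s F_\xi$ and $M_p(\xi)\s M_\xi$ for all $\xi<\theta$, and that
$$M_\xi\setminus(\gamma+1)\s C(x,Z_\xi)\quad\text{for all }(\xi,\gamma,x)\in\Phi_p.$$
Each statement ``$\alpha\in C(x,Z_\xi)$'' concerns $V[G_\xi]$. So $\psi_p$ is equivalent to a simple statement by the induction hypothesis.

Clearly $p\Vdash\psi_p$. Conversely, suppose $s\Vdash\psi_p$. Then $g_s\cup g_p$ is a function, and $s$ forces Clauses (4)(a) and (4)(b) for $s\cup p$ at every level $\xi$. These clauses concern $V[G_\xi]$, so $s\rs\xi$ already forces them. By induction on levels, $s\cup p$ is a condition. As this applies to every $s$ forcing $\psi_p$, the statement $\psi_p$ implies $p\in G$.
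\end{proof}

For $\nu,\eta<\kappa$, fix a simple $\varphi_{\nu,\eta}$ equivalent to ``$\eta=\min(\dot C\setminus(\nu+1))$''. We now build $x$, writing $T$ for $T(x,Z_\theta)$. The nodes $3\cdot\nu$ get no predecessors, so an atom $\psi$ holds iff $e_\theta(\psi)\notin T$. Any other node is in $T$ iff none of its predecessors is, and such gates compute negations and disjunctions. There are only $\kappa$ subformulas to compute. So, using nodes of the form $3\cdot\nu+2$, we obtain nodes $a_{\nu,\eta}$ such that $a_{\nu,\eta}\in T$ iff $\varphi_{\nu,\eta}$ holds. By adding a double negation we arrange $a_{\nu,\eta}\ge\eta$. Finally, let the predecessors of $3\cdot\nu+1$ be the nodes $a_{\nu,\eta}$ for $\eta<\kappa$.

Suppose $\nu<\delta\in C(x,Z_\theta)$. The node $3\cdot\nu+1$ is below $\delta$ and outside $T\cup Z_\theta$. So it has a predecessor in $T\cap\delta$, which means that $\min(C\setminus(\nu+1))<\delta$. Hence $\delta$ is a limit point of $C$.
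\end{proof}

\section{Master conditions}\label{master}
Fix an elementary embedding $j:V\rightarrow N$ with critical point $\kappa$, $j(\kappa)>\kappa^+$ and ${}^{\kappa^+}N\s N$. For $\xi<\kappa^+$, let $m_\xi$ be the triple with no collapsing part and no points, whose promises are
$$(j(\zeta),\kappa,j(x)),\quad\text{for all }\zeta<\xi\text{ and all circuits }x\text{ on }\kappa.$$
There are at most $2^\kappa=\kappa^+$ of these, so $m_\xi\in j(\PP_\xi)$.

``Generic'' always means generic over $V$. Note that a condition $r\in j(\PP_\xi)$ forces a statement over $N$ iff that statement holds in $N[H]$ for all generic $H\ni r$. Since conditions of $\PP_\xi$ have size $<\kappa$, $j$ acts on them pointwise.

\begin{defn}
An ordinal $\xi<\kappa^+$ is \emph{sound} iff for every $\zeta\le\xi$ and every generic $H\s j(\PP_\zeta)$ containing $m_\zeta$, the set $G:=j^{-1}[H]$ is a generic filter on $\PP_\zeta$.
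\end{defn}

In this situation $j$ lifts to an embedding $j:V[G]\rightarrow N[H]$. The goal of this section is to show that every $\xi<\kappa^+$ is sound.

For $r\le m_\xi$ in $j(\PP_\xi)$, the \emph{trace} $\bar r$ is the triple given by
\begin{align*}
g_{\bar r}&:=g_r\rs(\kappa\times\lambda),\\
F_{\bar r}&:=\{(\zeta,\alpha)\mid\alpha<\kappa,\ (j(\zeta),\alpha)\in F_r\},\\
\Phi_{\bar r}&:=\{(\zeta,\gamma,x\rs\kappa)\mid\gamma<\kappa,\ (j(\zeta),\gamma,x)\in\Phi_r\}.
\end{align*}
It satisfies Clauses (1)--(3) of Definition~\ref{poset}, though it need not be a condition. Put
$$\act(r):=\{\zeta<\xi\mid F_r(j(\zeta))\nsubseteq\kappa\}.$$
For $s\in\PP_\xi$, a point $(\zeta,\alpha)$ is \emph{pending} for $(r,s)$ iff $(\zeta,\alpha)\in F_s\setminus F_{\bar r}$ and $\zeta\in\act(r)$. These are the points whose colors with the upper points of $r$ may still need attention.

\begin{lemma}\label{local}
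Suppose that $r\le m_\xi$, $\zeta<\xi$ is sound, and $H\s j(\PP_\zeta)$ is generic and contains $r\rs j(\zeta)$. Let $Z:=Z_\zeta$ be computed from $j^{-1}[H]$. Then:
\begin{enumerate}
\item If $(j(\zeta),\gamma,x)\in\Phi_r$ and $\gamma<\kappa$, then $C(x,j(Z))$ and $C(j(x\rs\kappa),j(Z))$ have the same intersection with $\kappa$.
\item $M_r(j(\zeta))\setminus\kappa\s C(j(y),j(Z))$ for every circuit $y\in V$ on $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\kappa\in M_r(j(\zeta))$, we have $\kappa\in C(x,j(Z))$. Also $j(Z)\cap\kappa=Z$. So the first intersection is $C(x\rs\kappa,Z)$ by Proposition~\ref{circuits}(2), and so is the second, by elementarity.

(2) For ordinals above $\kappa$, use the promise $(j(\zeta),\kappa,j(y))$. For $\kappa$ itself, note that
$$T(j(y),j(Z))\cap\kappa=T(y,Z)=T(j(y)\rs\kappa,j(Z)\cap\kappa).\qedhere$$
\end{proof}

\begin{lemma}\label{union}
Suppose that all $\zeta<\xi$ are sound and $r\le m_\xi$. Then:
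\begin{enumerate}
\item $r\cup j(\bar r)$ is a condition, and its trace is $\bar r$.
\item If $\bar r\s s\in\PP_\xi$ and no point is pending for $(r,s)$, then $r\cup j(s)$ is a condition.
\end{enumerate}
\end{lemma}
\begin{proof}
We check Definition~\ref{poset}(4) by induction on levels. Only levels of the form $j(\zeta)$ matter, as only $r$ contributes to the others.

(1) Nothing is added to $F_r(j(\zeta))$ or $M_r(j(\zeta))$. Each new promise $(j(\zeta),\gamma,j(x\rs\kappa))$ is kept below $\kappa$ by Lemma~\ref{local}(1), and from $\kappa$ on by Lemma~\ref{local}(2).

(2) If $\zeta\in\act(r)$, then $F_s(\zeta)\s F_r(j(\zeta))$. Otherwise the reverse inclusion holds. This gives (4)(a).

For (4)(b), a promise $(j(\zeta),\gamma,x)$ of $r$ constrains $M_s(\zeta)$ only if $\gamma<\kappa$. In that case $j(s)$ contains $(j(\zeta),\gamma,j(x\rs\kappa))$, and Lemma~\ref{local}(1) applies. A promise of $j(s)$ is kept by $M_r(j(\zeta))\cap\kappa$ since this set is included in $M_s(\zeta)$. It is kept by the rest of $M_r(j(\zeta))$ by Lemma~\ref{local}(2).
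\end{proof}

Suppose that $\xi$ is sound. By Lemma~\ref{union}(2), $j(p)\cup m_\xi$ is a condition for every $p\in\PP_\xi$. So $p\mapsto j(p)\cup m_\xi$ is a complete embedding of $\PP_\xi$ into the cone below $m_\xi$. For a generic $G\s\PP_\xi$, its quotient is
$$R:=\{t\le m_\xi\mid t\text{ is compatible with }j(p)\text{ for all }p\in G\}.$$
As usual, each $t\in R$ belongs, in a further extension, to a generic $H\s j(\PP_\xi)$ with $j^{-1}[H]=G$, and all members of such an $H$ below $m_\xi$ are in $R$. Moreover, if $t\le m_\xi$ is compatible with $j(p)$, then $t\in R$ for some generic $G\ni p$. When we say that $t\in R$ forces something, we refer to $j(\PP_\xi)$ over $N$.

\begin{lemma}\label{quotient}
Suppose that $\xi$ is sound, $G\s\PP_\xi$ is generic, and $t\in R$. Then in $V[G]$:
\begin{enumerate}
\item $\kappa$ is regular, and so $\kappa=\lambda^+$.
\item For every $p\in G$, $t$ and $j(p)$ have a common extension in $R$.
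\item Some member of $G$ includes $\bar t$.
\item Let $b\in[j(\kappa)\setminus\kappa]^{<\lambda}$. For all sufficiently large $\alpha<\kappa$, some extension of $t$ in $R$ forces that $j(\dot c_\xi)(\alpha,\beta)=0$ for all $\beta\in b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a generic $H\ni t$ with $j^{-1}[H]=G$. Clause~(1) holds because $\kappa$ is the critical point of the lifted embedding, and Clause~(2) is clear. By Lemma~\ref{union}(1), the conditions including $j(\bar t)$ are dense below $t$. So some member of $H=j(G)$ includes $j(\bar t)$, and elementarity gives Clause~(3).

For (4), let $B\in V[G]$ be the set of all $\alpha<\kappa$ for which there is no such extension. In $N[H]$, the set $b$ covers $B$ with respect to $j(c_\xi)$. For $\delta<\kappa$ we have $j(B\cap\delta)=B\cap\delta$. By elementarity, some member of $[\kappa\setminus\delta]^{<\lambda}$ covers $B\cap\delta$ with respect to $c_\xi$. So $B$ is dominated, and hence bounded.
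\end{proof}

Now fix $\theta<\kappa^+$ such that all $\zeta<\theta$ are sound, and a sufficiently large regular $\chi$. Let $\langle W_\delta\mid\delta\le\kappa\rangle$ be a continuous increasing chain of elementary submodels of $H_\chi$ such that, for $\delta<\kappa$,
$$|W_\delta|<\kappa,\qquad\lambda\cup\delta\s W_\delta,\qquad{}^{<\lambda}W_\delta\s W_{\delta+1}.$$
Assume that $W_0$ contains $\lambda$, $\kappa$, $\theta$, $j\rs H_{\kappa^{++}}$, and the iteration with all its parameters. Any further element of $H_\chi$ may be put into $W_0$ when needed. If $\cf(\delta)\ge\lambda$, then $W_\delta$ is closed under sequences of length $<\lambda$. Also, $r\in W_\delta$ implies $\act(r)\s W_\delta$.

\begin{defn}\label{closed}
By recursion on $\xi\le\theta$, say in $V[G_\xi]$ that $\delta<\kappa$ is \emph{$\xi$-closed} iff:
\begin{enumerate}
\item $\xi\in W_\delta$, $W_\delta\cap\kappa=\delta$, and $W_\delta[G_\xi]\cap V=W_\delta$;
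\item for every $\zeta\in W_\delta\cap\xi$, $\delta$ and all members of $F_\zeta\setminus\delta$ are $\zeta$-closed in $V[G_\zeta]$.
\end{enumerate}
\end{defn}

By the $\kappa^+$-cc, $W_\kappa[G_\xi]\cap V=W_\kappa$, and clearly $\theta\s W_\kappa$. Recall that $W_\delta[G_\xi]\prec H_\chi^{V[G_\xi]}$ when $\xi\in W_\delta$. So if $\delta=\kappa$ or $\delta$ is $\xi$-closed, then every statement about $R$ with parameters in $W_\delta$ that has a witness in $H_\chi^V$ has one in $W_\delta$. We refer to this as \emph{reflection to $W_\delta$}.

\begin{lemma}\label{club}
If $\xi\le\theta$ is sound, then the set of $\xi$-closed ordinals contains a club. Hence there is a circuit $x_\xi$ such that all members of $C(x_\xi,\dot Z_\xi)$ are forced to be $\xi$-closed.
\end{lemma}
\begin{proof}
The second assertion follows from the first by Lemma~\ref{rich}. We prove the first by induction on $\xi$. As $\kappa$ is regular in $V[G_\xi]$ and $W_\kappa[G_\xi]\cap V=W_\kappa$, Definition~\ref{closed}(1) holds on a club.

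Let $\zeta<\xi$ and $p\in\PP_\xi$. By Proposition~\ref{circuits}(1), some extension of $p\rs\zeta$ forces a specific $\gamma\ge\lambda$ above $M_p(\zeta)$ into $C(x,\dot Z_\zeta)$ for all the fewer than $\kappa$ circuits $x$ that $p$ mentions at level $\zeta$. We may then add the promise $(\zeta,\gamma,x_\zeta)$. By density, all sufficiently large members of $F_\zeta$ are $\zeta$-closed. A diagonal intersection now shows that Definition~\ref{closed}(2) holds on a club.
\end{proof}

\begin{defn}
For $\xi\le\theta$, a \emph{$\xi$-pair} is a pair $(r,s)\in(j(\PP_\xi)\cap W_\kappa)\times\PP_\xi$ such that $r\le m_\xi$, $\bar r\s s$, and for every pending point $(\zeta,\alpha)$,
$$r\in W_\alpha\quad\text{and}\quad s\rs\zeta\Vdash\text{``$\alpha$ is $\zeta$-closed''}.$$
\end{defn}

\emph{The union of a decreasing sequence of fewer than $\lambda$ many $\xi$-pairs is a $\xi$-pair.} Indeed, a point $(\zeta,\alpha)$ that is pending for the union is pending on a tail of the sequence, and $W_\alpha$ is closed under sequences of length $<\lambda$.

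\begin{lemma}\label{catchup}
Suppose that $\xi\le\theta$ is sound and $G\s\PP_\xi$ is generic. Suppose that $\delta=\kappa$, or that $\delta$ is $\xi$-closed and $\cf^V(\delta)\ge\lambda$. Let $t\in R\cap W_\delta$ and $p\in G$. Then there is a $\xi$-pair $(t^*,p^*)$ with $t^*\le t$, $p^*\le p$ and $t^*\in W_\delta$, such that $\alpha\ge\delta$ for each of its pending points $(\zeta,\alpha)$.
\end{lemma}
\begin{proof}
If $\delta<\kappa$, we may assume that $p$ forces $\delta$ to be $\xi$-closed. Build decreasing sequences of conditions $t_n\in R\cap W_\delta$ and $p_n\in G$, starting with $t$ and $p$. Using Lemma~\ref{quotient}(3), choose $p_{n+1}\le p_n$ in $G$ that includes $\bar t_n$. The set
$$a_n:=F_{p_{n+1}}\cap(\act(t_n)\times\delta)$$
is a subset of $W_\delta$ of size $<\lambda$, so it belongs to $W_\delta$. By Lemma~\ref{quotient}(2), some extension of $t_n$ in $R$ contains all the points of $j(a_n)$. By reflection, choose such an extension $t_{n+1}$ in $W_\delta$.

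Both sequences are in $V$. Let $t^*$ and $p^*$ be their unions. Then $t^*\in W_\delta$, and the trace of $t^*$ is included in $p^*$. If $(\zeta,\alpha)$ is pending, then it belongs to no $a_n$, so $\alpha\ge\delta$ and $t^*\in W_\alpha$. As $\zeta\in W_\delta\cap\xi$, Definition~\ref{closed}(2) shows that $p^*$, and hence $p^*\rs\zeta$, forces $\alpha$ to be $\zeta$-closed.
\end{proof}

We arrive at the main lemma.

\begin{lemma}\label{main}
If $\xi\le\theta$ and $(r,s)$ is a $\xi$-pair, then $r$ and $j(s)$ are compatible.
\end{lemma}
\begin{proof}
We use induction on $\xi$.

\begin{claim}\label{step}
If a $\xi$-pair $(r,s)$ has pending points, then it has an extension to a $\xi$-pair $(r^*,s^*)$ whose trace $\overline{r^*}$ contains one of them.
\end{claim}
\begin{proof}
Choose a pending point $(\zeta,\alpha)$ with $\alpha$ least. If $(\zeta',\alpha)$ is also pending, then
$$Y_\zeta\cap\alpha=g_s(\alpha,0)=Y_{\zeta'}\cap\alpha.$$
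As $\zeta,\zeta'\in W_\alpha$ and $W_\alpha\cap\kappa=\alpha$, it follows that $\zeta'=\zeta$. So all other pending points have ordinals above $\alpha$. Let $\delta$ be the least ordinal of another pending point of level at least $\zeta$, or $\delta:=\kappa$ if there is none. Then $r,\zeta,\alpha\in W_\delta$. If $\delta<\kappa$, then $s\rs\zeta$ forces $\delta$ to be $\zeta$-closed. This is immediate if the point in question has level $\zeta$, and otherwise follows from Definition~\ref{closed}(2).

Since $\zeta\in\act(r)$, every $W_\nu$ containing $r$ contains $r\rs j(\zeta)$. So $(r\rs j(\zeta),s\rs\zeta)$ is a $\zeta$-pair. By the induction hypothesis, there is a generic $G\s\PP_\zeta$ containing $s\rs\zeta$ whose quotient $R$ contains $r\rs j(\zeta)$. Work in $V[G]$.

Apply Lemma~\ref{quotient}(4) to $r\rs j(\zeta)$ and $b:=F_r(j(\zeta))\setminus\kappa$. By reflection to $W_\alpha$, the bound it provides may be taken below $\alpha$. So some $t\le r\rs j(\zeta)$ in $R$ forces that $j(\dot c_\zeta)(\alpha,\beta)=0$ for all $\beta\in b$. By Lemma~\ref{quotient}(2), we may assume that $t\le j(s\rs\zeta)$.

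Let $r^+$ be $r$ with the point $(j(\zeta),\alpha)$ added. Then $t\cup r^+$ is a condition:
\begin{itemize}
\item Clause~(2) of Definition~\ref{poset} holds because $g_t\supseteq g_s$.
\item Clause~(4)(a) at level $j(\zeta)$ holds by the choice of $t$, and because $(F_r(j(\zeta))\cap\kappa)\cup\{\alpha\}\s F_s(\zeta)$.
\item For Clause~(4)(b), let $(j(\zeta),\gamma,x)\in\Phi_r$ with $\gamma<\alpha$. Then $(\zeta,\gamma,x\rs\kappa)\in\Phi_s$, so Lemma~\ref{local}(1) shows that $t$ forces $\alpha\in C(x,j(\dot Z_\zeta))$.
\end{itemize}
By reflection to $W_\delta$, replace $t$ with some $t\le r\rs j(\zeta)$ in $R\cap W_\delta$ such that $t\cup r^+$ is a condition. Let $(t^*,p^*)$ be the $\zeta$-pair obtained from $t$, $s\rs\zeta$ and $\delta$ by Lemma~\ref{catchup}. Put
$$r^*:=t^*\cup r^+,\qquad s^*:=p^*\cup s.$$
These are conditions by Proposition~\ref{basic}(2). Moreover, $r^*\in W_\delta$ and $\overline{r^*}\s s^*$. A pending point of $(r^*,s^*)$ of level below $\zeta$ is pending for $(t^*,p^*)$. One of level at least $\zeta$ is pending for $(r,s)$ and differs from $(\zeta,\alpha)$. In both cases its ordinal is at least $\delta$ and is forced to be closed for its level. So $(r^*,s^*)$ is a $\xi$-pair.
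\end{proof}

In $V$, starting from $(r,s)$, apply Claim~\ref{step} at successor steps and take unions at limit steps, for as long as pending points remain. This gives a continuous decreasing sequence of $\xi$-pairs $(r_i,s_i)$. Let $z_i\in F_{s_i}$ be the point treated at step $i$. These points are pairwise distinct.

Suppose that the process runs through all $i<\lambda$. For each limit $i$ there is $l<i$ with $z_i\in F_{s_l}$. By Fodor's lemma, a single $F_{s_l}$ contains $\lambda$ many of the $z_i$, which is impossible. So some $(r_i,s_i)$ has no pending points. By Lemma~\ref{union}(2), $r_i\cup j(s_i)$ is a common extension of $r$ and $j(s)$.
\end{proof}

\begin{thm}\label{sound}
Every $\theta<\kappa^+$ is sound.
\end{thm}
\begin{proof}
Assume that all $\zeta<\theta$ are sound. Given $q\le m_\theta$ and a dense open $D\s\PP_\theta$, it suffices to find $s\in D$ such that $j(s)$ is compatible with $q$. By Lemma~\ref{union}(1), we may assume that $q\in j(D)$ and $q\supseteq j(\bar q)$. Choose the chain of models so that $q\in W_0$, and let $x_\zeta$ ($\zeta<\theta$) be given by Lemma~\ref{club}.

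Consider the following property of a condition $s$: we have $\bar q\s s\in D$, and for every $\zeta\in\act(q)$,
$$s\rs\zeta\Vdash F_s(\zeta)\setminus F_{\bar q}(\zeta)\s C(x_\zeta,\dot Z_\zeta).$$
We have $j(\act(q))=j[\act(q)]$ and $j(F_{\bar q}(\zeta))=F_q(j(\zeta))\cap\kappa$. So by Lemma~\ref{local}(2), $q$ has the $j$-image of this property in $N$. By elementarity, some $s\in V$ has the property. Then $(q,s)$ is a $\theta$-pair, and Lemma~\ref{main} applies.
\end{proof}

\section{The three principles in the extension}\label{extension}
We now prove Theorem~\ref{model} for $\PP:=\PP_{\kappa^+}=\bigcup_{\theta<\kappa^+}\PP_\theta$. By the $\kappa^+$-cc, every subset of $\kappa$ in the extension appears at some stage $\theta<\kappa^+$. So by Theorem~\ref{sound}, Lemma~\ref{quotient}(1) and Proposition~\ref{basic}, $\PP$ forces $\kappa=\lambda^+$ and $\lambda^{<\lambda}=\lambda$.

\begin{prop}
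$\PP$ forces $\DOM(\lambda)$.
\end{prop}
\begin{proof}
Suppose that $p$ forces $\dot c$ to be a counterexample. Choose $\xi$ with $p\in\PP_\xi$ and $\dot d_\xi=\dot c$. Being dominated is upward absolute, so $p$ forces $\dot c_\xi=\dot c$.

Extend $j(p)\cup m_{\xi+1}$ by setting $g(\kappa,0):=Y_\xi$ and adding the point $(j(\xi),\kappa)$. The result is a condition in $j(\PP_{\xi+1})$. Let $H$ be a generic filter containing it. Then $G:=j^{-1}[H]$ is generic, $p\in G$, and $\kappa\in j(F_\xi)$. So $F_\xi$ is a large $0$-homogeneous set for $c$ in $V[G]$, contradicting the choice of $p$.
\end{proof}

An instance of $\SHA(\lambda)$ or $\SUN(\lambda)$ appears in some $V[G]$ with $G\s\PP_\theta$ generic and $\theta<\kappa^+$. A solution in $V[G]$ remains a solution in the final model, since no sequences of length $<\lambda$ are added. So fix such $\theta$ and $G$, with quotient $R$, and a chain of models as in Section~\ref{master}. Work in $V[G]$.

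Let $E$ be the set of $\theta$-closed ordinals of cofinality $\lambda$. By Lemma~\ref{club} it is stationary. Its members have cofinality at least $\lambda$ in $V$. Put $R_\delta:=R\cap W_\delta$. We do not claim that $R$ is $\lambda$-closed, but the following substitute is enough.

\begin{lemma}\label{fusion}
Suppose that $\sigma<\lambda$, $\langle\delta_i\mid i\le\sigma\rangle$ is a nondecreasing sequence from $E\cup\{\kappa\}$, and $t\in R_{\delta_0}$. Suppose that $D_i$ ($i<\sigma$) are open subsets of $R$ such that every $t'\le t$ in $R_{\delta_i}\cap\bigcap_{l<i}D_l$ has an extension in $R_{\delta_{i+1}}\cap D_i$. Then $t$ has an extension in $R_{\delta_\sigma}\cap\bigcap_{i<\sigma}D_i$.
\end{lemma}
\begin{proof}
Both $t$ and $\langle\delta_i\mid i\le\sigma\rangle$ are in $V$. Suppose that $s\in G$ forces that they form a counterexample together with $\langle\dot D_i\mid i<\sigma\rangle$. In $V$, we build a decreasing sequence $\langle(r_i,s_i)\mid i\le\sigma\rangle$, starting with $(t,s)$, such that:
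\begin{itemize}
\item $r_i\in W_{\delta_i}$, and $(r_i,s_i)$ is a $\theta$-pair if $i>0$;
\item for $l<i$, $s_i$ forces that $r_i$ extends a member of $\dot D_l$.
\end{itemize}
At limit steps, take unions. Given $(r_i,s_i)$, the conditions $r_i$ and $j(s_i)$ are compatible, by the choice of $s$ if $i=0$ and by Lemma~\ref{main} otherwise. Take a generic $G'\ni s_i$ whose quotient contains $r_i$. In $V[G']$ we have $r_i\in D_l$ for all $l<i$.

If $i<\sigma$, pick $t'\le r_i$ in $R_{\delta_{i+1}}\cap D_i$, as computed in $V[G']$. Pick $p\le s_i$ in $G'$ forcing $t'\in\dot D_i$. Lemma~\ref{catchup}, applied to $t'$, $p$ and $\delta_{i+1}$, gives $(r_{i+1},s_{i+1})$. If $i=\sigma$, then $r_\sigma$ is the required extension in $V[G']$, contradicting the choice of $s$.
\end{proof}

Taking the sequence of ordinals to be constant, we see that for $\alpha\in E$, \emph{any fewer than $\lambda$ open subsets of $R_\alpha$ that are dense below a given condition have a common element below it}.

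Now let $\mu<\lambda$ and $\vec f=\langle f_\delta:\delta\rightarrow\mu\mid\delta<\kappa\rangle$ be given. Let $\dot f\in W_0$ be a $j(\PP_\theta)$-name for the $\kappa$th term of $j(\vec f\,)$. For $t\in R$ and $\alpha<\kappa$, let $K(t,\alpha)$ be the set of all $n<\mu$ such that some extension of $t$ in $R$ forces $\dot f(\alpha)=n$. This set is nonempty, and can only shrink when $t$ is extended.

\begin{lemma}\label{stable}
For every $\alpha\in E$ there is $t_\alpha\in R_\alpha$ such that $K(t,\alpha)=K(t_\alpha,\alpha)$ for all $t\le t_\alpha$ in $R_\alpha$.
\end{lemma}
\begin{proof}
For $n<\mu$, consider the set of $t\in R_\alpha$ such that either $n\notin K(t,\alpha)$, or $n\in K(t',\alpha)$ for all $t'\le t$ in $R_\alpha$. It is dense and open in $R_\alpha$. Take $t_\alpha$ in all of these sets.
\end{proof}

\begin{prop}
$\PP$ forces $\SHA(\lambda)$.
\end{prop}
\begin{proof}
Each $t_\alpha$ belongs to $W_\beta$ for some $\beta<\alpha$. By Fodor's lemma and $2^\mu\le\lambda$, there are a stationary $X\s E$, a condition $t$ and a set $K$ such that $t_\alpha=t$ and $K(t,\alpha)=K$ for all $\alpha\in X$.

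Let $\gamma<\kappa$, $a\in[X\cap\gamma]^{<\lambda}$ and $h:a\rightarrow K$. Enumerate $a\cup\{\kappa\}$ increasingly as $\langle\alpha_i\mid i\le\sigma\rangle$. For $i<\sigma$, let $D_i$ be the set of conditions in $R$ forcing $\dot f(\alpha_i)=h(\alpha_i)$. By Lemma~\ref{stable}, each $t'\le t$ in $R_{\alpha_i}$ has an extension in $D_i$. By reflection, it has one in $R_{\alpha_{i+1}}\cap D_i$. So Lemma~\ref{fusion} gives $t^*\le t$ in $R$ forcing $h\s\dot f$.

Take a generic $H\ni t^*$ with $j^{-1}[H]=G$, and let $f$ be the value of $\dot f$. Then $h\s f$, and $f(\alpha)\in K(t,\alpha)=K$ for all $\alpha\in X$. The lifted embedding fixes $\gamma$, $h$, $K$ and $X\cap\gamma$. By elementarity, some $\delta\in[\gamma,\kappa)$ satisfies $h\s f_\delta$ and $f_\delta[X\cap\gamma]\s K$.
\end{proof}

\begin{prop}
$\PP$ forces $\SUN(\lambda)$.
\end{prop}
\begin{proof}
In addition to $\vec f$, let $\vec w=\langle w_\delta:\delta\rightarrow[\kappa]^{<\omega}\mid\delta<\kappa\rangle$ be given. Let $\dot w\in W_0$ name the $\kappa$th term of $j(\vec w)$, so that $\dot w(\alpha)$ names a finite subset of $j(\kappa)$. Replacing $\mu$ by $\mu\times\omega$, we may assume that the value $f_\delta(\alpha)$ codes $|w_\delta(\alpha)|$. Put $O:=W_\kappa\cap j(\kappa)$, and note that $\kappa\s O$.

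\begin{claim}\label{petal}
For every $\alpha\in E$ there are $t'_\alpha\in R_\alpha$, $n_\alpha<\mu$ and $v_\alpha\in[O]^{<\omega}$ as follows. If $t\le t'_\alpha$ is in $R_\alpha$ and $v_\alpha\s u\in[O]^{<\lambda}$, then some extension of $t$ in $R$ forces $\dot f(\alpha)=n_\alpha$ and $\dot w(\alpha)=w$, for some $w$ with $w\cap u=v_\alpha$.
\end{claim}
\begin{proof}
Pick $n_\alpha\in K(t_\alpha,\alpha)$. For $v\in[O]^{<\omega}$, let $\varphi(v)$ be the statement ``$\dot f(\alpha)=n_\alpha$ and $v\s\dot w(\alpha)$''. Call $(t,v)$ \emph{persistent} iff $t\in R_\alpha$ and every $t'\le t$ in $R_\alpha$ has an extension in $R$ forcing $\varphi(v)$. The pair $(t_\alpha,\emptyset)$ is persistent, and $n_\alpha$ bounds $|v|$ for all persistent pairs. So choose a persistent $(t'_\alpha,v_\alpha)$ with $|v_\alpha|$ maximal.

Let $t$ and $u$ be given. For $\nu\in u\setminus v_\alpha$, consider the members of $R_\alpha$ that have no extension in $R$ forcing $\varphi(v_\alpha\cup\{\nu\})$. They form an open set, which is dense below $t$ by maximality. Take $t'\le t$ in all these sets. By persistence, $t'$ has an extension in $R$ that forces $\varphi(v_\alpha)$ and decides $\dot w(\alpha)$. This extension is as required.
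\end{proof}

By Fodor's lemma and the $\Delta$-system lemma, there is a large $X\s E$ on which $t'_\alpha$ and $n_\alpha$ have constant values $t$ and $n$, and $\langle v_\alpha\mid\alpha\in X\rangle$ is a $\Delta$-system. We may also assume that $v_\alpha\in W_{\alpha'}$ for all $\alpha<\alpha'$ in $X$. We show that $X$ and the sets $v_\alpha\cap\kappa$ are as sought.

Let $a\in[X]^{<\lambda}$ and $u\in[\kappa]^{<\lambda}$. Put $u^*:=u\cup\bigcup_{\alpha\in a}v_\alpha$, and enumerate $a\cup\{\kappa\}$ increasingly as $\langle\alpha_i\mid i\le\sigma\rangle$. For $i<\sigma$, let $D_i$ be the set of conditions in $R$ that force $\dot f(\alpha_i)=n$ and decide $\dot w(\alpha_l)$ to be some $y_l$ for every $l\le i$, in such a way that
$$y_i\cap\Big(u^*\cup\bigcup_{l<i}y_l\Big)=v_{\alpha_i}.$$

Suppose that $t'\le t$ is in $R_{\alpha_i}\cap\bigcap_{l<i}D_l$. Then it decides $y_l$ for $l<i$. The set $u':=(u^*\cup\bigcup_{l<i}y_l)\cap W_{\alpha_{i+1}}$ belongs to $W_{\alpha_{i+1}}$ and includes $v_{\alpha_i}$. By Claim~\ref{petal} and reflection, some extension of $t'$ in $R_{\alpha_{i+1}}$ forces $\dot f(\alpha_i)=n$ and decides $\dot w(\alpha_i)$ to be a set $y_i$ with $y_i\cap u'=v_{\alpha_i}$. As $y_i\s W_{\alpha_{i+1}}$, this extension is in $D_i$.

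By Lemma~\ref{fusion}, some $t^*\in R$ lies in every $D_i$. The values it decides satisfy
$$y_i\cap u=v_{\alpha_i}\cap u\quad\text{and}\quad y_l\cap y_i=v_{\alpha_l}\cap v_{\alpha_i}\quad(l<i<\sigma).$$
Take a generic $H\ni t^*$ with $j^{-1}[H]=G$. In $N[H]$, the ordinal $\delta=\kappa$ satisfies the three requirements of $\SUN(\lambda)$ for $j(\vec f\,)$, $j(\vec w)$, $a$, $u$ and $\langle v_\alpha\cap\kappa\mid\alpha\in a\rangle$. The last three objects are fixed by $j$. By elementarity, cofinally many $\delta<\kappa$ satisfy the requirements in $V[G]$.
\end{proof}

This completes the proof of Theorem~\ref{model}, and hence of Theorems A and~B.

\end{document}
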